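\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newdefinition{example}{Example}
\newdefinition{remark}{Remark}
\newproof{pf}{Proof}
\newproof{potlow}{Proof of Theorem \ref{th:lower}}
\newproof{potmain}{Proof of Theorem \ref{th:main}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Dh}{\mathbb{DH}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\eps}{\epsilon}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of the Classification of\\ Angle-Symmetric 6R Linkages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Schicho divided the closed 6R linkages that move with equal angles at
opposite joints into three types, according to the rank of a $48\times7$
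matrix. In this paper, we derive their classification, including the
statements about the rank, from one identity for dual quaternion polynomials.
The proof uses only comparison of degrees and linear algebra.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A closed chain of six revolute joints is usually rigid, but many movable
families are known (see the survey \cite{survey}). Several of them are
angle-symmetric: during the motion, opposite joints turn by the same angle.
Bricard's line symmetric linkage \cite{B80} behaves in this way, and so does a
linkage that Heged\"us, Schicho and Schr\"ocker obtained by factoring cubic
motion polynomials \cite{HSS}. Li and Schicho \cite{LS} attached to every
angle-symmetric linkage its $\lambda$-matrix and proved that the rank $r$ of
this matrix is $2$, $3$ or $4$. Planar linkages aside, rank $2$ means line
symmetry; rank $3$ forces three pairs of parallel axes; and rank $4$ leads to a
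cubic motion polynomial. The last two types are studied further in
\cite{parallel} and \cite{fourpose}.

The proof in \cite{LS}, which is the only one known to us, uses a different
method for each part. For $r\ge4$ it eliminates a variable by resultants, goes
through the possible degrees of their common divisor, and passes to a second
matrix. For $r\le3$ it moves the linkage to a generic point of the
configuration curve, and studies spherical three-joint loops and dependencies
among the columns. For line symmetric linkages it compares the six blocks of
the matrix entry by entry.

Our tool for all three parts is the identity (\ref{eq:key}), which concerns the
difference of two consecutive blocks. If this difference is zero, then the
entries of the block intertwine an axis with the opposite axis. If it is not
zero, then two joint parameters satisfy a linear equation. There are
essentially three differences, and the number of nonzero ones determines both
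the rank and the type. The argument works in the given position of the
linkage, however special it is.

The theorem and its setting are due to \cite{LS}. We also reuse four small
computations from there, which are credited and carried out where they occur.
No result of \cite{LS} is assumed.

\paragraph*{Structure of the paper} Section~\ref{sec:matrix} recalls the
$\lambda$-matrix and proves the identity, together with a lower bound for the
rank. Section~\ref{sec:class} states and proves the classification.

\section{The $\lambda$-matrix and Its Differences}\label{sec:matrix}

Let $\D=\R+\eps\R$, with $\eps^2=0$, be the ring of dual numbers, and let
$\Dh=\D+\D\qi+\D\qj+\D\qk$ be the algebra of dual quaternions. Conjugation
$x\mapsto\bar x$ changes the signs of $\qi,\qj,\qk$, and $x$ is called
vectorial if $\bar x=-x$. An element $p+\eps q$, with quaternions $p,q$, is
invertible exactly when its primal part $p$ is nonzero. Oriented lines
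correspond to the solutions $h=p+\eps q$ of $h^2=-1$; here $p$ is a unit vector
and $q$ is a vector orthogonal to $p$. Two lines are parallel if their primal
parts agree up to sign. The rotation about $h$ by the angle $\phi$ is
represented by $t-h$, where $t=\cot(\phi/2)$; for $t=\infty$ this is read
as~$1$.

A 6R linkage is a sequence $L=[h_1,\dots,h_6]$ of lines. Since we study
angle-symmetric motions, there are only three joint parameters $t_1,t_2,t_3$,
and their indices are read modulo $3$. All other indices are read modulo $6$.
In the ring $\Dh[t_1,t_2,t_3]$, whose variables commute with everything, put
\[
 R_k=t_k-h_k,\qquad A_k=R_kR_{k+1}R_{k+2},\qquad E_k=\bar A_{k+3}-A_k .
\]
The set $K_{sym}$ of angle-symmetric configurations is defined by the closure
condition that $A_1A_4$ be a nonzero real number. As $A_1$ and $A_4$ have the
same real norm, this says that $A_1=\lambda\bar A_4$ with $\lambda=\pm1$. The
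part where $\lambda=1$, that is, where $E_1=0$, is denoted by $K_{sym}^+$.
Throughout the paper we make the standing assumptions of
\cite[Section~2]{LS}:
\begin{itemize}
\item[(A)] $K_{sym}^+$ contains an irreducible curve $K_0$ on which none of
 $t_1,t_2,t_3$ is constant;
\item[(B)] $\dim_{\mathbb C}K_{sym}\le1$.
\end{itemize}
As in \cite{LS}, the sign $\lambda=1$ in (A) is a normalization: it holds if
the initial position is chosen on the curve. We remove from $K_0$ the finitely
many points with some $t_i=\infty$ or $t_i^2=-1$.

Because $R_k\bar R_k=\bar R_{k+3}R_{k+3}=t_k^2+1$, we have
\begin{equation}\label{eq:shift}
 E_kR_{k+3}=(t_k^2+1)\bar R_{k+5}\bar R_{k+4}-R_kR_{k+1}R_{k+2}R_{k+3}
 =R_kE_{k+1}.
\end{equation}
This is the computation by which \cite{LS} rewrites the closure condition. It
shows that every $E_k$ vanishes on $K_0$. With $g_i=h_i+h_{i+3}$, expansion
gives
\begin{equation}\label{eq:E1}
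\begin{split}
 E_1={}&g_3t_1t_2+g_2t_1t_3+g_1t_2t_3+(h_5h_4-h_1h_2)t_3+(h_6h_4-h_1h_3)t_2\\
 &+(h_6h_5-h_2h_3)t_1+(h_6h_5h_4+h_1h_2h_3),
\end{split}
\end{equation}
and the other $E_k$ are combinations of the same seven monomials. The
\emph{$\lambda$-matrix} is the $6\times7$ matrix of coefficients of
$E_1,\dots,E_6$, regarded as a real $48\times7$ matrix. In other words, each
$E_k$ has eight coordinates, which are real polynomials, and the rank of the
$\lambda$-matrix is
\[
 r=\dim W,\qquad
 W:=\text{the real span of the coordinates of }E_1,\dots,E_6 .
\]
All polynomials in $W$ vanish on $K_0$.

We now introduce the differences $F_k=E_k-E_{k+1}$. By definition
$E_{k+3}=-\bar E_k$, and hence $F_{k+3}=-\bar F_k$. Let
\[
 n:=\text{the number of nonzero polynomials among }F_1,F_2,F_3 .
\]
A cyclic renumbering of the joints changes neither $r$ nor $n$.

\begin{theorem}\label{th:lower}
We have $r\ge2+\min(n,2)$.
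\end{theorem}

This bound, like everything that follows, comes from the next lemma.

\begin{lemma}\label{lm:key}
For every $k$, the following statements hold.
\begin{itemize}
\item[(a)] $F_k=0$ if and only if $E_kh_{k+3}=h_kE_k$.
\item[(b)] If $F_k\ne0$, then there is a real polynomial
 $f_k=at_{k+1}+bt_{k+2}+c$ with $ab\ne0$ such that both $f_k$ and $t_kf_k$
 lie in $W$.
\end{itemize}
\end{lemma}

\begin{pf}
By (\ref{eq:shift}) we have $R_kF_k=R_kE_k-E_kR_{k+3}$. The two terms $t_kE_k$
on the right cancel, so that
\begin{equation}\label{eq:key}
 (t_k-h_k)F_k=E_kh_{k+3}-h_kE_k .
\end{equation}
Multiplying a nonzero polynomial by $t_k-h_k$ raises both its total degree and
its degree in $t_k$ by one. In particular, (a) holds.

The right side of (\ref{eq:key}) has total degree at most $2$, and degree at
most $1$ in $t_k$. So $F_k$ has total degree at most $1$ and does not contain
$t_k$. Let $f_k=at_{k+1}+bt_{k+2}+c$ be a nonzero coordinate of $F_k$. It lies
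in $W$, so it vanishes on $K_0$, and (A) gives $ab\ne0$. Finally, $t_kf_k$ is a
coordinate of $t_kF_k=h_kF_k+E_kh_{k+3}-h_kE_k$. All coordinates of the right
side lie in $W$, because multiplication by a constant dual quaternion is
$\R$-linear.
\qed
\end{pf}

\begin{potlow}
No $f\in W$ divides all elements of $W$. Indeed, $f$ is not a nonzero constant
and has degree at most $1$ in each variable, so it has a two-parameter family
of real zeros. These would all lie in $K_{sym}$, contrary to (B).

It follows that $r\ge2$. It also follows that, for $F_k\ne0$, the independent
polynomials $f_k$ and $t_kf_k$ do not span $W$; thus $n\ge1$ implies $r\ge3$.
If $n\ge2$, we may assume $F_1,F_2\ne0$. Then $f_1,f_2,t_1f_1,t_2f_2$ are
linearly independent: $t_1t_3$ occurs only in the third, $t_2t_3$ occurs only
in the fourth, and $f_1$, $f_2$ involve different pairs of variables. Hence
$r\ge4$.
\qed
\end{potlow}

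\section{Classification}\label{sec:class}

We recall the three types. The linkage $L$ is \emph{line symmetric} if there is
a line $l$ with $h_{i+3}=lh_il^{-1}$ for $i=1,2,3$; since $l^2=-1$, this then
holds for all $i$. It has the \emph{parallel property} if, up to a cyclic
renumbering, $h_1\parallel h_4$, $h_2\parallel h_3$ and $h_5\parallel h_6$. It
is of \emph{cubic polynomial type} if its axes come from two factorizations
\begin{multline}\label{eq:cubic}
 (t-a_1-b_1h_1)(t-a_2-b_2h_2)(t-a_3-b_3h_3)\\
 =(t-a_3+b_3h_6)(t-a_2+b_2h_5)(t-a_1+b_1h_4)
\end{multline}
of one polynomial in $\Dh[t]$, where $a_i,b_i\in\R$ and $b_i\ne0$. This
polynomial has real norm, so it is a motion polynomial in the sense of
\cite{HSS}. Finally, $L$ is \emph{planar} if all six axes are parallel.

\begin{theorem}[Li and Schicho]\label{th:main}
Under the assumptions (A) and (B), the rank $r$ is $2$, $3$ or $4$. Moreover:
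\begin{itemize}
\item[(i)] If $L$ is line symmetric, then $r=2$. If $r=2$ and $L$ is not
 planar, then $L$ is line symmetric.
\item[(ii)] If $r=3$, then $L$ has the parallel property.
\item[(iii)] If $r=4$, then $L$ is of cubic polynomial type.
\end{itemize}
\end{theorem}

Planar linkages, which trivially have the parallel property, are set aside in
\cite[Section~3.2]{LS} because of their higher mobility. We exclude them only
in (i), where Example~\ref{ex:planar} shows that this is necessary.

\subsection{Linkages with a Line Symmetry}

\begin{proposition}\label{pr:sym}
A line symmetric linkage has $n=0$ and $r=2$.
\end{proposition}

\begin{pf}
We have $\bar l=l^{-1}=-l$ and $\bar A_{k+3}=l\bar A_kl^{-1}$. Therefore
\[
 E_kl=l\bar A_k-A_kl=-\bigl(\overline{A_kl}+A_kl\bigr)
\]
has coefficients in $\D$. So the coefficients of $E_k$ lie in $\D l$, as was
observed in \cite[Proposition~1]{LS}. Since $lh_{k+3}=h_kl$,
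Lemma~\ref{lm:key}(a) gives $F_k=0$ for all $k$. Thus the six $E_k$ coincide and
$r\le\dim_\R\D l=2$. Equality holds by Theorem~\ref{th:lower}.
\qed
\end{pf}

To show that $L$ is line symmetric, it is enough to find an invertible
vectorial $u$ such that
\begin{equation}\label{eq:crit}
 uh_i=h_{i+3}u\qquad(i=1,2,3).
\end{equation}
Indeed, the dual number $u\bar u=-u^2$ then has positive primal part, and
$l=u/\sqrt{u\bar u}$ is an axis of symmetry.

\subsection{Linkages of Rank $2$ or $3$}

\begin{lemma}\label{lm:comm}
Let $h,h'$ be lines with $h'\ne\pm h$. The dual quaternions commuting with both
form a real vector space of dimension at most $3$, and of dimension $2$ if $h$
and $h'$ are not parallel.
\end{lemma}

\begin{pf}
Choose coordinates in which $h=\qk$. The elements commuting with $h$ are then
$\alpha+\beta\qk$ with $\alpha,\beta\in\D$. The only lines among them are
$\pm\qk$, so $c=hh'-h'h\ne0$. Now $\alpha+\beta\qk$ commutes with $h'$ if and
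only if $\beta c=0$. This forces $\beta\in\eps\R$. For non-parallel lines $c$
is invertible, and it forces $\beta=0$.
\qed
\end{pf}

\begin{proposition}\label{pr:low}
If $n=0$, then $r=2$, and $L$ is line symmetric or planar. If $n=1$, then
$r=3$, and $L$ has the parallel property.
\end{proposition}

\begin{pf}
Renumber so that $F_2=F_3=0$, and hence $F_5=F_6=0$. Then
\[
 E_5=E_6=E_1,\qquad E_2=E_3=E_4=-\bar E_1 ,
\]
so $W$ is spanned by the coordinates of $E_1$ alone. Let $V\subset\Dh$ be the
real span of the seven coefficients in (\ref{eq:E1}). As row rank equals column
rank, $r=\dim V$. Lemma~\ref{lm:key}(a) for $k=5,6$ says that
\begin{equation}\label{eq:V}
 xh_2=h_5x,\qquad xh_3=h_6x\qquad\text{for all }x\in V.
\end{equation}

Case I: $V$ has no invertible element. Let $p_i$ be the primal part of $h_i$.
All coefficients in (\ref{eq:E1}) have primal part zero. The first three give
$p_{i+3}=-p_i$, and then the next two give $p_2p_1=p_1p_2$ and $p_3p_1=p_1p_3$.
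So $L$ is planar, say with all $p_i=\pm\qk$. The $h_i$, and with them $V$, lie
in the subalgebra $\langle1,\qk,\eps\qi,\eps\qj\rangle_\R$. Hence
$V\subset\langle\eps\qi,\eps\qj\rangle_\R$ and $r\le2$. By
Theorem~\ref{th:lower}, $r=2$ and $n=0$.

Case II: some $u\in V$ is invertible, and $n=0$. Then $E_1=E_4=-\bar E_1$, so
$u$ is vectorial. Lemma~\ref{lm:key}(a) for $k=4$ adds the equation $uh_1=h_4u$
to (\ref{eq:V}). By (\ref{eq:crit}), $L$ is line symmetric, and $r=2$ by
Proposition~\ref{pr:sym}.

Case III: some $u\in V$ is invertible, and $n=1$. By (\ref{eq:V}), every
element of $u^{-1}V$ commutes with $h_2$ and $h_3$. This space has dimension
$r$, and $r\ge3$ by Theorem~\ref{th:lower}. If $h_3\ne\pm h_2$, then
Lemma~\ref{lm:comm} yields $r=3$ and $h_2\parallel h_3$. The same is true if
$h_3=\sigma h_2$ with $\sigma=\pm1$. For then $h_6=\sigma h_5$ by (\ref{eq:V}),
and the coefficients in (\ref{eq:E1}) are
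$\sigma g_2,\,g_2,\,g_1,\,e,\,\sigma e,\,0,\,-\sigma g_1$ with
$e=h_5h_4-h_1h_2$, so that $r\le3$.

Conjugation by $u$ turns $h_2\parallel h_3$ into $h_5\parallel h_6$. For the
remaining pair, consider the vectorial element $g_1\in V$. It satisfies
(\ref{eq:V}), and also $g_1h_1=h_4h_1-1=h_4g_1$ (as in \cite[Lemma~6]{LS}). If
it were invertible, then $L$ would be line symmetric by (\ref{eq:crit}), and
Proposition~\ref{pr:sym} would give $n=0$. So the primal part of $g_1=h_1+h_4$
is zero, and $h_1\parallel h_4$.
\qed
\end{pf}

\begin{example}[A planar linkage of rank $2$ without line symmetry]
\label{ex:planar}
Take three lines $h_1,h_2,h_3$ with primal part $\qk$, and put
$h_{i+3}=g_i-h_i$ with $g_1=\eps\qi$, $g_2=\eps\qj$, $g_3=-g_1-g_2$. The primal
parts of $A_k$ and $\bar A_{k+3}$ agree. So $K_{sym}=K_{sym}^+$, and each $E_k$
has coefficients in $\langle\eps\qi,\eps\qj\rangle_\R$. In the variables
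$s_i=1/t_i$, the two coordinates of $s_1s_2s_3E_1$ begin with the linear terms
$s_1-s_3$ and $s_2-s_3$. Near $s=0$, therefore, $K_{sym}$ is a smooth curve
with tangent $(1,1,1)$. This gives (A) and rules out the surfaces
$t_i=\infty$. The two coordinates of $E_1$ have the coprime quadratic parts
$t_2(t_3-t_1)$ and $t_1(t_3-t_2)$, so (B) holds. Since $\eps\qi$ and $\eps\qj$
anticommute with $\qk$, Lemma~\ref{lm:key}(a) gives $n=0$, and so $r=2$. But
there is no axis of symmetry $l$, because $\D l$ would have to contain both
$\eps\qi$ and $\eps\qj$.
\end{example}

\subsection{Linkages of Rank $4$}

\begin{proposition}\label{pr:high}
If $n\ge2$, then $r=4$, and $L$ is of cubic polynomial type.
\end{proposition}

\begin{pf}
Two of the linear polynomials $f_1,f_2,f_3$ of Lemma~\ref{lm:key}(b) exist and
vanish on $K_0$. Hence $K_0$ is an infinite subset of a straight line
\[
 t_i=\frac{t-a_i}{b_i}\qquad(i=1,2,3),\qquad a_i,b_i\in\R,\quad b_i\ne0 .
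\]
This substitution maps the $7$-dimensional span of the monomials in
(\ref{eq:E1}) onto the $3$-dimensional space of polynomials of degree at most
$2$ in $t$, and $W$ lies in its kernel. So $r\le4$, and $r=4$ by
Theorem~\ref{th:lower}. As in \cite[Theorem~4]{LS}, substituting into $E_1=0$
and multiplying by $b_1b_2b_3$ gives (\ref{eq:cubic}).
\qed
\end{pf}

\begin{potmain}
Propositions~\ref{pr:low} and~\ref{pr:high} show that
\[
 r=2+\min(n,2).
\]
Thus the cases $r=2$, $r=3$, $r=4$ are exactly the cases $n=0$, $n=1$, $n\ge2$,
and the same two propositions give the type of $L$ in each of them. The first
assertion of (i) is Proposition~\ref{pr:sym}.
\qed
\end{potmain}

\begin{remark}
The proof never moves the linkage, but its conclusions persist during the
motion. To see this, rescale $R_i$ to $R_i(\theta)=\cos\theta_i-h_i\sin\theta_i$,
where $t_i=\cot\theta_i$. For a real configuration $\theta=\alpha$ in
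$K_{sym}^+$ put $T_i=R_1(\alpha)\cdots R_i(\alpha)$, so that $T_6=T_0=1$. The
moved linkage has the axes $h_i'=T_{i-1}h_iT_{i-1}^{-1}$, whence
\[
 R_i'(\theta)=T_{i-1}R_i(\theta+\alpha)T_i^{-1},\qquad
 E_k'(\theta)=T_{k-1}E_k(\theta+\alpha)T_{k+2}^{-1}.
\]
So the condition $E_kh_{k+3}=h_kE_k$ holds for the same indices $k$ in all
these positions. In particular the rank is constant along $K_0$, and for $r=3$
the same three pairs of axes stay parallel.
\end{remark}

\section{Conclusion}

The three types of angle-symmetric 6R linkages correspond to the vanishing of
all, of exactly two, or of at most one of the differences $F_1,F_2,F_3$. Each
vanishing difference supplies a commutation relation for a pair of opposite
axes, and each of the others supplies a linear equation for the configuration
curve. As a by-product, the rank of the $\lambda$-matrix can be found by
testing three polynomials of degree at most one for zero.

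\begin{thebibliography}{9}

\bibitem{survey}
Z.~Li, J.~Schicho, H.-P.~Schr\"ocker, A survey on the theory of bonds,
arXiv:1808.03138.

\bibitem{B80}
J.~E.~Baker, An analysis of the Bricard linkages, Mech. Mach. Theory 15 (1980)
267--286.

\bibitem{HSS}
G.~Heged\"us, J.~Schicho, H.-P.~Schr\"ocker, Factorization of rational curves
in the Study quadric and revolute linkages, Mech. Mach. Theory 69 (2013)
142--152; arXiv:1202.0139.

\bibitem{LS}
Z.~Li, J.~Schicho, Classification of angle-symmetric 6R linkages, Mech. Mach.
Theory 70 (2013) 372--379. Section and statement numbers refer to
arXiv:1301.4072.

\bibitem{parallel}
Z.~Li, J.~Schicho, Three types of parallel 6R linkages, in: Computational
Kinematics (CK 2013), Springer.

\bibitem{fourpose}
G.~Heged\"us, J.~Schicho, H.-P.~Schr\"ocker, Four-pose synthesis of
angle-symmetric 6R linkages, arXiv:1309.4959.

\end{thebibliography}

\end{document}
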